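\documentclass[11pt]{article}
\usepackage[letterpaper,hmargin=26mm,vmargin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{definitions}[theorem]{Definitions}

\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Linear Overhang}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}\label{sec:intro}

What is friction worth to someone stacking blocks over the edge of a
table? Without it, $n$ identical blocks stacked in the usual way reach
a distance of order~$n^{1/3}$. We show that with friction, and with
the use of all three dimensions, they can reach a distance of
order~$n$, as they would if they were glued together. We also find,
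for every shape of rectangular block, the exact critical coefficient
of friction at which this becomes possible.

The overhang problem is an old one; see, e.g., Coffin~\cite{C23}. Its
textbook solution, the harmonic stack, reaches about $\frac12\ln n$.
Hall~\cite{H05} doubled this using counterweights. Paterson and
Zwick~\cite{PZ09} then found stacks with an overhang of
order~$n^{1/3}$, and Paterson, Peres, Thorup, Winkler, and
Zwick~\cite{PPTWZ09} proved an upper bound of $6n^{1/3}$. More recent
work treats blocks of unequal sizes~\cite{GS26} and exact optima for
small~$n$~\cite{ZZC26}.

All of these results concern frictionless stacks in the plane. Hall
noticed that friction can help. Paterson and Zwick end their paper by
announcing that, with a suitable coefficient of friction, inverted
triangles are balanced, which gives an overhang of order~$n^{1/2}$. We
know of no larger overhang in the literature. As for the third
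dimension, the gain recorded in~\cite{PPTWZ09} is a constant factor,
obtained by \emph{skintling}, i.e., by turning each block so that a
diagonal of its largest face serves as its length.

Let the blocks measure $1\times w\times h$, where
$h\leqslant w\leqslant1$, and let $D_\mu(n)$ be the maximum overhang of
$n$ such blocks, placed in space in any way at all, when the
coefficient of friction is~$\mu$. Our main result
(Theorems~\ref{thm:chimney} and~\ref{thm:upper}) is that
$$
D_\mu(n)=\begin{cases}\Theta(n)&\text{if }\mu>\mu_c,\\
o(n)&\text{if }\mu<\mu_c,\end{cases}
\qquad\text{where}\qquad
\mu_c=\frac{h}{\sqrt{1+w^2}}\;.
$$
Thus the angle at which one block starts to slide on another has to be
compared with the angle between a block's long diagonal and its largest
face. The critical coefficient is about $0.065$ for toy planks of
proportions $15:3:1$, about $0.19$ for Jenga blocks ($15:5:3$), and
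about $0.27$ for house bricks. Dry wood and brick are normally rougher
than this. The worst shape is the cube, with $\mu_c=1/\sqrt2$.

For slender blocks, with some friction to spare, the construction is
simple and the constants are moderate. We build horizontal
\emph{beams} of unlimited length that can be balanced at their
midpoints. With the toy planks and $\mu>\frac13$, they give an overhang
of at least $\frac n{48}-\frac34$. This exceeds $6n^{1/3}$ once
$n\geqslant5000$.

Where does the critical value come from? When interleaved blocks are
squeezed together, friction lets them carry a tension at right angles
to the squeeze. A unit of compression acting across the thickness~$h$
buys $\mu$ units of tension acting along a length of up to
$\sqrt{1+w^2}$, so the rate of exchange is $\mu/\mu_c$. In space, two
such arrangements can be crossed so that the tension in each supplies
the squeeze for the other. If $\mu>\mu_c$, the round trip makes a
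profit. Our \emph{chimney stacks} use this profit to amplify a fixed
weight at the top of a leaning tower into the forces that hold the
tower together. If $\mu<\mu_c$, then every block is on balance
compressed. A stack with linear overhang would look, from far away,
like a network of wires none of which is in tension, and such a network
cannot overhang.

Several ingredients are familiar. The strength of interleaved sheets is
known from the trick with two phone books~\cite{A16}, and friction also
holds together glueless matchstick cubes and tangles of
rods~\cite{JM26}. A chimney stack imitates post-tensioned masonry, with
a tendon that is itself made of loose blocks. The upper bound combines
the old observation that convex bodies can be separated by a dilation
(see~\cite{SS94}) with the view of masonry as a material that carries
no tension~\cite{H66}.

As in~\cite{PZ09}, blocks are perfectly rigid, and a stack is balanced
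if suitable forces \emph{exist}. Like a stone wedged between two walls,
our stacks have to be assembled tight, and we do not claim that they
can be built one block at a time. The single value $\mu=\mu_c$ is left
undecided.

Section~\ref{sec:prelim} sets up the model and a few tools. Beams are
described in Section~\ref{sec:beams}. Section~\ref{sec:chimney}
contains the main construction, which works for every $\mu>\mu_c$. In
Section~\ref{sec:general} we show that no stack achieves linear
overhang when $\mu<\mu_c$. Section~\ref{sec:open} lists some open
problems.

\section{Rough stacks and their balance}\label{sec:prelim}

A \emph{block} is a homogeneous $1\times w\times h$ box of unit weight,
where $0<h\leqslant w\leqslant1$. We write $\ell=\sqrt{1+w^2}$ for the
diagonal of its largest face, so that $\mu_c=h/\ell\leqslant1/\sqrt2$.
The $z$-axis points up, and the \emph{table} is the region
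$x\leqslant0$, $z\leqslant0$. A \emph{stack} is a finite set of blocks,
in arbitrary orientations, such that the blocks and the table have
disjoint interiors. Its \emph{overhang} is the largest $x$-coordinate
of a point of a block. In the constructions it will be convenient to
describe the stack first and then move the table under it.

\begin{definition}[Admissible forces]
Let two bodies $A$ and $B$ touch at a point~$q$. A force $f$ exerted
on~$A$ by~$B$ at~$q$ is \emph{admissible} if some plane through~$q$
separates the two bodies and, with $\nu$ the unit normal of this plane
pointing to the side of~$A$,
$$f=N\nu+T,\qquad N\geqslant0,\qquad T\perp\nu,\qquad |T|\leqslant\mu N.$$
It is accompanied by the force $-f$ exerted on~$B$ at~$q$.
\end{definition}

This is Coulomb's law. Contacts at edges and corners are permitted,
which strengthens the upper bound. Our constructions use only
face-to-face contacts.

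\begin{definitions}[Balance, the function $D_\mu(n)$]
A stack is \emph{balanced} if there is a finite collection of
admissible forces which, together with gravity, gives zero total force
and zero total moment on every block. We let $D_\mu(n)$ be the supremum
of the overhangs of balanced stacks of at most $n$ blocks.
\end{definitions}

Each connected component of a balanced stack is balanced by itself, and
so touches the table. Blocks have diameter less than~$2$, and hence
$D_\mu(n)\leqslant2n$.

The \emph{wrench}, or resultant, of a family of forces is the vector
in~$\R^6$ formed by their sum and their total moment.

\begin{definitions}[Joints, firm wrenches]
A \emph{joint} at~$q$ consists of two blocks and a small closed disc,
centered at~$q$, that lies in the interior of a face of each. The
\emph{cone} of the joint is the convex cone of all wrenches that the
first block can exert on the second by admissible forces acting in the
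disc. A wrench is \emph{firm} if it lies in the interior of this cone.
\end{definitions}

\begin{lemma}\label{lem:firm}
$(i)$ A single force at the center of a joint with $|T|<\mu N$ is firm.
$(ii)$ If $\omega$ is firm and $\omega'$ is any wrench, then
$t\omega+\omega'$ is firm for all sufficiently large~$t$.
\end{lemma}

\begin{proof}
For $(i)$, choose three noncollinear points of the disc whose centroid
is its center. The linear map that sends forces at these points to
their wrench is onto, since an infinitesimal rigid motion that fixes
all three points is trivial. The map is therefore open. The wrench of
the given force~$f$ is the image of $(f/3,f/3,f/3)$, and all nearby
triples are admissible. For $(ii)$, note that $\omega+\omega'/t$ tends
to~$\omega$.
\end{proof}

\begin{definitions}[States, loads, self-stresses]
Consider a set of blocks with a specified set of joints. A \emph{state}
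assigns a wrench, not necessarily in the cone, to each joint. It is
\emph{firm} if all these wrenches are firm. A \emph{load} assigns an
external wrench to each block. A state \emph{carries} a load if the two
together put every block in equilibrium. A \emph{self-stress} is a
state that carries the zero load.
\end{definitions}

\begin{lemma}\label{lem:tree}
If a finite set of blocks is connected by its joints, then every load
with zero resultant is carried by a state that depends linearly on the
load.
\end{lemma}

\begin{proof}
Fix a spanning tree of joints and assign zero to all other joints. A
joint of the tree splits the blocks into two parts, whose loads have
opposite resultants. Let it exert on each part the negative of the
resultant on that part. Each block then receives the resultant of the
loads on all the other blocks, which cancels its own.
\end{proof}

Adding a large multiple of a firm self-stress to this state, we get the
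following version of the force-closure principle of
robotics~\cite[Chapter~5]{MLS94}.

\begin{corollary}\label{cor:rigid}
If a finite set of blocks is connected by its joints and has a firm
self-stress, then every load with zero resultant is carried by a firm
state.
\end{corollary}

Most of our states are sums of very simple ones. Suppose that
$B_0,\ldots,B_k$ are blocks, and that the joints between $B_{i-1}$
and~$B_i$, for $1\leqslant i\leqslant k$, lie in this order on a line
with unit direction~$e$. In a \emph{thrust line} of strength~$t$, each
$B_{i-1}$ exerts the force $te$ on~$B_i$ at the center of their joint.
The inner blocks are then in equilibrium, while $B_0$ and~$B_k$ are
pushed apart along the line. In a \emph{tension line} the forces are
reversed, and $B_0$ and~$B_k$ are pulled together. Our thrust lines are
always perpendicular to the faces at their joints. Our tension lines
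always lie in those faces, so that they consist purely of friction.

\section{Beams}\label{sec:beams}

We start with the simplest form of the idea. In this section we assume
that $w<\frac14$ and that there is a positive integer~$m$ with
$\mu>1/m$ and $(2m+1)h<1$. Whatever the value of $\mu>0$, this holds
for all sufficiently slender blocks.

Let $d=(m+\frac12)h<\frac12$, and cut $[-d,d]$ into consecutive
intervals $I_0,\ldots,I_{2m}$ of length~$h$. Let $X$ and~$X'$ be
intervals of length~$1$ that contain $[-\frac18,\frac18]$. A
\emph{cage} centered at the origin consists of the following blocks:
$$
\begin{array}{lll}
m+1\text{ \emph{shelves}}
 &[-\frac w2,\frac w2]\times[-\frac12,\frac12]\times I_k,& k\text{ even};\\[3pt]
2(m+1)\text{ \emph{posts}}
 &\pm[\frac w2,\frac{3w}2]\times I_k\times[-\frac12,\frac12],& k\text{ even};\\[3pt]
2m\text{ \emph{side rails}}
 &X\times\pm[d,d+w]\times I_k,& k\text{ odd};\\[3pt]
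2m\text{ \emph{top and bottom rails}}\quad
 &X'\times I_k\times\pm[d,d+w],& k\text{ odd}.
\end{array}
$$
Figure~\ref{fig:cage} shows the view along the $x$-axis. In this view
no rail overlaps any other block. Shelves and posts occupy different
ranges of~$x$, so the blocks have disjoint interiors.

\begin{figure}[t]
\begin{center}
\begin{tikzpicture}[scale=0.3]
\foreach \j in {-3,-1,1,3}
  {\draw[fill=black!15] (-7.5,\j-0.5) rectangle (7.5,\j+0.5);}
\foreach \j in {-3,-1,1,3}
  {\draw[fill=white] (\j-0.5,-7.5) rectangle (\j+0.5,7.5);}
\foreach \j in {-2,0,2}{\foreach \s in {-1,1}{
  \draw[fill=black!55] (3.5*\s,\j-0.5) rectangle (6.5*\s,\j+0.5);
  \draw[fill=black!55] (\j-0.5,3.5*\s) rectangle (\j+0.5,6.5*\s);}}
\end{tikzpicture}
\caption{A cage with $m=3$, seen end on. Posts are white, shelves are
light, and rails are dark.}\label{fig:cage}
\end{center}
\end{figure}

\begin{lemma}\label{lem:cage}
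A cage has a set of joints that connects it and admits a firm
self-stress.
\end{lemma}

\begin{proof}
Choose $x_0$ and $d_0$ with $\frac w2<x_0<\min\{\frac{3w}2,\frac18\}$
and $d<d_0<\min\{d+w,\frac12\}$, and let $t_k$ be the midpoint
of~$I_k$. We add up three families of forces, placing joints where they
act.
\begin{enumerate}
\item Two vertical thrust lines of strength~$m$, at
$(x,y)=(0,\pm d_0)$, pass through the shelves and side rails. They have
joints at $2m$ heights. At each height, a tension line of strength~$1$
runs through the two joints, from a side rail, through a shelf, to the
opposite side rail.
\item Four horizontal thrust lines of strength $m/2$, at
$(x,z)=(\pm x_0,\pm d_0)$, pass through the posts and the top or bottom
rails. Through each vertically aligned pair of their joints, a tension
line of strength~$\frac12$ runs from a bottom rail, through a post, to
a top rail.
\item For each odd $k$, the outermost shelves press on the top and
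bottom rails with normal forces~$2$ at $(0,t_k,\pm d)$, and the
outermost posts press on the side rails with normal forces~$1$ at
$(\pm x_0,\pm d,t_k)$.
\end{enumerate}
Inner shelves and posts are inner blocks of every line that meets them.
Each rail is pulled inward with total force~$2$ and pushed outward with
total force~$2$. An outermost shelf is pushed outward by thrust lines,
and inward by rails, with total force $2m$ each way. For an outermost
post both totals are~$m$. In every case the two opposing families are
symmetric about a common line parallel to them, so the moments cancel
too. At each joint $|T|/N$ is $0$ or~$1/m$, and
Lemma~\ref{lem:firm} applies. Finally, the joints of the first family
connect the shelves and side rails, those of the second connect the
other blocks, and those of the third link these two sets.
\end{proof}

A rail is long enough to serve two cages. To make a \emph{$k$-beam},
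center cages at $x=\frac34j$ for $-k\leqslant j\leqslant k$. For
$-k-1\leqslant j\leqslant k$, use the unit interval
$[\frac34j-\frac18,\frac34j+\frac78]$ for a set of side rails if $j$ is
even, and for a set of top and bottom rails if $j$ is odd. Each cage
gets one set of each kind. No blocks overlap, since $3w<\frac34$ and
rails of the same kind repeat with period~$\frac32$.

\begin{theorem}\label{thm:beam}
If $w<\frac14$, $\mu>1/m$, and $(2m+1)h<1$, then
$D_\mu(n)\geqslant\frac{3n}{40m+24}-\frac34$ for all~$n$.
\end{theorem}

\begin{proof}
A $k$-beam has $(5m+3)(2k+1)+2m$ blocks, and its center of mass is the
origin. It is connected by its joints, and the self-stresses of its
cages add up to a firm self-stress. Put the table directly under it,
with its edge at $x=\frac18$. The table touches the posts or the bottom
rails of the middle cage. It can therefore cancel the resultant of the
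weights by vertical forces applied symmetrically at $x=\pm x_0$. By
Corollary~\ref{cor:rigid} the beam is balanced. Its overhang is
$\frac34(k+1)$.

Now take the largest $k$-beam with at most $n$ blocks, putting $k=-1$
if there is none. Then $n<(5m+3)(2k+4)$, and the bound follows.
\end{proof}

The case $w=\frac15$, $h=\frac1{15}$, $m=3$ is the one quoted in the
introduction.

\section{Chimney stacks}\label{sec:chimney}

We now allow any shape of block and any $\mu>\mu_c$. A chimney consists
of a hollow \emph{wall} and a \emph{core} inside it. Vertical
compression in the wall lets it carry horizontal tension, which clamps
the core. The clamped core can carry vertical tension, which compresses
the wall. We first analyze one storey of an upright chimney, and then
make the chimney lean.

Since $\mu\ell>h$, we can fix $\mu_0<\mu$ and a length~$a$ such that
$$\tfrac23\ell<a<\ell,\qquad \mu_0a>h,\qquad \frac ah=\frac rs\;,$$
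where $r$ and $s$ are positive integers of opposite parity. Let
$P=2rh=2sa$. Let $p$ be a large even integer, to be fixed in
Lemma~\ref{lem:states}. Let $m$ be the largest odd integer with
$mh+w\leqslant pa$, and put $b=(mh+w)/p$. Then $m=pa/h+O(1)$, and
$\frac23\ell<b<\ell$ when $p$ is large.

\paragraph{The wall.}
Take the horizontal rectangle $|x|\leqslant1.8$, $|y|\leqslant pb/2$.
Divide each long side into $p$ segments of length~$b$, and each short
side into four segments of length~$0.9$. The $2p+8$ endpoints of the
segments are called \emph{nodes}. Number the segments cyclically from a
fixed corner, and center a $1\times w$ \emph{tile} on each. A tile on a
long side has a diagonal along that side. A tile on a short side has
its long edges parallel to that side. (See Figure~\ref{fig:chimney}.)

Each node is interior to the tiles of its two segments. Tiles that are
not consecutive are disjoint. Along a side, this is because $2b>\ell$
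and $1.8>1$. At a corner, the second tile of the long side stays at
least $\frac32b-\frac\ell2>\frac w2$ away from the short side, and the
second tile of the short side stays $0.85>\frac\ell2$ away from the
long side.

\emph{Course}~$k$ of the wall consists of the blocks
$Q\times[(k-\frac12)h,(k+\frac12)h]$, where $Q$ runs over the tiles
whose numbers have the same parity as~$k$. The blocks on a short side
form an \emph{end wall}. There is a \emph{bed joint} over every node at
every height $(k-\frac12)h$.

\begin{figure}[t]
\begin{center}
\begin{tikzpicture}[scale=0.95]
\foreach \j/\s in {0/12,2/12,4/12,6/12,8/12,1/45,3/45,5/45,7/45,9/45}{
 \draw[fill=black!\s,shift={(0.85*\j+0.425,-1.8)},rotate=-18.4]
   (-0.5,-0.167) rectangle (0.5,0.167);
 \draw[fill=black!\s,shift={(8.075-0.85*\j,1.8)},rotate=-18.4]
   (-0.5,-0.167) rectangle (0.5,0.167);}
\foreach \j/\s in {0/12,2/12,1/45,3/45}{
 \draw[fill=black!\s,shift={(8.5,0.9*\j-1.35)}]
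   (-0.167,-0.5) rectangle (0.167,0.5);
 \draw[fill=black!\s,shift={(0,1.35-0.9*\j)}]
   (-0.167,-0.5) rectangle (0.167,0.5);}
\foreach \j in {0,...,40}
 {\draw (0.167+0.1992*\j,-0.316) rectangle +(0.1992,0.632);}
\end{tikzpicture}
\caption{A chimney seen from above, with the $y$-axis running across
the page. Light and dark tiles are used in alternate courses. The
layers of the core are white.}\label{fig:chimney}
\end{center}
\end{figure}

\paragraph{The core.}
The inner faces of the end walls lie in the planes $y=\pm mh/2$. Cut
the space between these planes into \emph{layers} $1,\ldots,m$ of
thickness~$h$. \emph{Tier}~$i$ of the core has one block in each layer
whose number has the same parity as~$i$. This block is centered at
$x=0$, $z=ia$. Its largest faces lie in the two planes bounding the
layer, and each of them has a vertical diagonal. Blocks in the same
layer are disjoint, as $2a>\ell$. In the $x$-direction, the core is
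separated from the blocks on the long sides by a gap of at least
$1.8-\ell>\frac13$.

\emph{Row}~$i$ is the line $x=0$, $z=(i-\frac12)a$. As $a<\ell$, it
passes through the interior of exactly one block in each layer. As $r$
and $s$ have opposite parity, its height is not of the form
$(k-\frac12)h$. The midpoints of the short sides are nodes, so the row
meets each end wall in the interior of a face. We put a \emph{core
joint} at each of the $m+1$ points where a row crosses the boundary of
a layer.

\begin{definitions}[Storey, verticals]
The \emph{storey} consists of the blocks with centers in
$0\leqslant z\leqslant P$ and the joints with centers in $0<z<P$. The
blocks centered at heights $0$ and~$P$ are its \emph{floor blocks} and
\emph{ceiling blocks}. A \emph{wall vertical} is a vertical line
through a node. A \emph{core vertical} is the line $x=0$ in one of the
$m-1$ planes between layers. The $z$-axis is the \emph{axis} of the
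storey.
\end{definitions}

The storey thus has courses $0,\ldots,2r$, tiers $0,\ldots,2s$, and
rows $1,\ldots,2s$. The joints on any vertical form a chain from a
floor block to the corresponding ceiling block. The bed joints connect
the wall, and the rows link every core block to the wall, so the storey
is connected by its joints.

We call the six nodes that are not on the long sides \emph{inner
nodes}. The discs of the joints over them are chosen independently
of~$p$. The first lemma says that the wall can clamp the core. Its
self-stress is not yet admissible.

\begin{lemma}\label{lem:clamp}
The storey has a self-stress $K$ that consists of a compressive normal
force~$1$ at every core joint, a horizontal force of size $h/(2a)$ at
every bed joint on the long sides, and wrenches at the bed joints over
the inner nodes that are, up to translation, independent of~$p$.
\end{lemma}

\begin{proof}
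Put a thrust line of strength~$1$ along each of the $2s$ rows. At each
of the $2r$ heights of bed joints, put a tension line of strength
$h/(2a)=s/(2r)$ along each long side, through its $p+1$ nodes. All
these lines run from one end wall to the other, so only blocks of the
end walls are out of equilibrium.

Each end wall is pushed outward with total force $2s$ and pulled inward
with total force $4r\cdot s/(2r)=2s$. Both families of forces are
parallel to the line $x=0$, $z=P/2$ and symmetric about it. Together
they form a load with zero resultant. The end wall is connected by the
joints over its three inner nodes, so by Lemma~\ref{lem:tree} these
joints can carry the load. Up to translation, neither the end wall nor
its load depends on the even number~$p$.
\end{proof}

The next lemma is the only place where we use the inequality
$\mu_0a>h$.

\begin{lemma}\label{lem:states}
If $p$ is large enough, the storey has two firm states $G$ and~$S$,
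each the sum of a multiple of~$K$ and of thrust or tension lines along
verticals, such that:
\begin{enumerate}
\item[$(i)$] in $G$, every wall vertical has thrust $1/(2p+8)$ and the
core verticals are not used;
\item[$(ii)$] in $S$, the forces exerted by the verticals on the
ceiling blocks have zero resultant.
\end{enumerate}
\end{lemma}

\begin{proof}
The thrust lines in $(i)$ are firm at every bed joint. Adding a small
positive multiple of~$K$ keeps them so, and makes the core joints firm
as well. This gives~$G$.

To obtain $S$, start with $K$. Add a tension $\mu_0$ along each core
vertical, and a thrust $h/(2a\mu_0)$ along each of the $2(p+1)$ wall
verticals on the long sides. At all core joints, and at all bed joints
on the long sides, we now have $N>0$ and $|T|\leqslant\mu_0N$, so these
are firm. Next add a thrust $t_0$ over each inner node. By
Lemmas~\ref{lem:firm} and~\ref{lem:clamp}, some $t_0$ independent
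of~$p$ makes the remaining joints firm. The total tension along the
verticals exceeds the total thrust by
$$(m-1)\mu_0-\frac{(p+1)h}{a\mu_0}-6t_0
\;=\;p\left(\frac{\mu_0a}{h}-\frac{h}{\mu_0a}\right)+O(1),$$
which is positive for large~$p$. Share this surplus equally among the
wall verticals, as extra thrust. The state stays firm, and the forces
on the ceiling blocks now sum to zero. They are vertical and symmetric
about the axis, so their total moment is also zero.
\end{proof}

We fix such a $p$ from now on. Let $n_0$ be the number of blocks of the
storey other than its floor blocks. These include $r$ blocks over every
tile and $s$ blocks in every layer, so their center of mass is on the
axis.

\paragraph{Leaning chimneys.}
Let $J=2J_0+1$, and take courses $0,\ldots,2rJ$ and tiers
$0,\ldots,2sJ$. They form storeys $1,\ldots,J$, where the ceiling
blocks of one storey are the floor blocks of the next. Let $U_j$ be the
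set of the $n_0$ blocks of storey~$j$ that are not floor blocks. Stand
each block of course~$0$ on a \emph{leg}, an aligned pile of
$\lceil1/h\rceil$ blocks, so that the core clears the table. On each of
the $p+4$ blocks of the top course put an aligned pile of $H$ blocks.
These last piles form the \emph{cap}. Let
$$W_j=(p+4)H+(J-j+1)\,n_0\qquad(1\leqslant j\leqslant J+1)$$
be the total weight of $U_j,\ldots,U_J$ and the cap. For a small
$\eta>0$, define
$$
\delta_j=\begin{cases}-\theta\eta,&2\leqslant j\leqslant J_0+1,\\
\phantom{-\theta}\eta,&J_0+2\leqslant j\leqslant J,\end{cases}
\qquad\text{where}\qquad
\theta=\frac{W_{J_0+2}+\cdots+W_J}{W_2+\cdots+W_{J_0+1}}<1,
$$
and let $\xi_j=\delta_2+\cdots+\delta_j$, with $\xi_1=0$. Shift the
blocks of~$U_j$, together with the joints, verticals, and axis of
storey~$j$, by $\xi_j$ in the $x$-direction. The cap moves with~$U_J$.
Put the table under the legs, with its edge at $x=3$. The result is a
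\emph{$J$-chimney}. Its lower half leans back over the table and its
upper half leans out.

For small $\eta$, independent of~$J$, this is a stack and all its
joints survive. Indeed, the $x$-direction is parallel to the plane of
every joint, and the disc of a joint moves by at most~$\eta$ relative
to either of its blocks. Blocks in the same course move together, and
blocks separated by a plane $y=\text{const}$ or $z=\text{const}$ stay
separated. There remains the case of a core block and a block on a long
side whose heights overlap. As $P>\ell$, their shifts differ by at
most~$\eta$, while the gap between them exceeds~$\frac13$.

\begin{lemma}\label{lem:lean}
There are $H$ and $\eta>0$ such that the $J$-chimney is balanced for
every odd $J\geqslant3$.
\end{lemma}

\begin{proof}
The bending moment in storey $j$ is
$$M_j=\sum_{k=j+1}^{J}W_k\delta_k .$$
We have $M_J=M_{J+1}=0$, and $M_1=0$ by the choice of~$\theta$. The
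signs of the $\delta_k$ then show that $M_j\geqslant0$ for all~$j$.
Putting $\delta_{J+1}=0$, we also have
\begin{equation}\label{eq:step}
M_j-M_{j+1}=W_{j+1}\delta_{j+1},\qquad
|M_j-M_{j+1}|\leqslant\eta W_j .
\end{equation}
Let $\Lambda\geqslant1$ be a constant, and let $\lambda_j=\Lambda M_j$.
As a first approximation we give storey~$j$ the state
$W_jG+\lambda_jS$. We shall show that the corrections needed are small
by comparison. Wrenches in storey~$j$ are measured in coordinates that
move with its joints. The constants implicit in $O(\cdot)$ depend only
on the fixed storey and the states $G$ and~$S$, and not on $j$, $J$,
$H$, $\Lambda$, or $\eta\leqslant1$.

Let $R_j$ be the load on $U_j$ that the first approximation leaves
unbalanced. As $K$ is a self-stress, $R_j$ consists only of the weights
of~$U_j$ and of the forces exerted on the ceiling blocks by the
verticals of storeys $j$ and~$j+1$. For $j=J$, the cap takes the place
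of storey~$j+1$. Each wall block is centered midway between its two
nodes, so the cap acts exactly as the verticals of $W_{J+1}G$ would.

If a vertical has signed thrust $t$ in storey~$j$ and $t'$ in
storey~$j+1$, then the two forces on its ceiling block have a resultant
of size $O(|t-t'|+\eta|t|)$. Here $t=O(W_j+\lambda_j)$ and,
by~\eqref{eq:step}, $t-t'=O(1+\Lambda\eta W_j)$. Hence
\begin{equation}\label{eq:residual}
\|R_j\|=O\bigl(1+\Lambda\eta\,(W_j+\lambda_j)\bigr).
\end{equation}
By Lemma~\ref{lem:states}$(ii)$, the multiples of $S$ contribute
nothing to the resultant of~$R_j$. What is left is an upward force
$W_j-n_0=W_{j+1}$ along the axis of storey~$j$, and an equal downward
force displaced from it by $\delta_{j+1}$. The resultant of $R_j$ is
therefore a pure couple, with moment $(M_j-M_{j+1})e_y$.

Let $A_0$ be a block of course~$0$, and let $A_j$ be the corresponding
ceiling block of storey~$j$. Define a load $L_j$ on storey~$j$ by adding
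to~$R_j$ the couple $M_{j+1}e_y$ on~$A_j$ and the couple $-M_je_y$
on~$A_{j-1}$. Then $L_j$ has zero resultant. Since $M_1=M_{J+1}=0$, the
added couples cancel when we sum over~$j$.

We have not yet accounted for the weights of tier~$0$. Their center of
mass is on the axis, since $m$ is odd. So is that of course~$0$, since
its segments contain each node exactly once. We add to~$L_1$ the
weights of tier~$0$, together with equal upward forces, of the same
total size, at the centers of the blocks of course~$0$. This is a
bounded load with zero resultant.

By Lemma~\ref{lem:tree}, $L_j$ is carried by a state $E_j$ of
storey~$j$. By \eqref{eq:step} and~\eqref{eq:residual},
\begin{equation}\label{eq:error}
\frac{\|E_j\|}{W_j+\lambda_j}
=O\!\left(\frac{1+M_j}{W_j+\lambda_j}+\Lambda\eta\right)
=O\!\left(\frac1H+\frac1\Lambda+\Lambda\eta\right).
\end{equation}
Now give each storey $j$ the state $W_jG+\lambda_jS+E_j$. Under gravity
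and the weight of the cap, all blocks of the storeys are then in
equilibrium, except that each block of course~$0$ is left with a
downward force through its center. Its leg passes this force to the
table.

It remains to check admissibility. With $E_j'=E_j/(W_j+\lambda_j)$, the
state of storey~$j$ is
$$W_j\,(G+E_j')+\lambda_j\,(S+E_j').$$
Choose $H$ and $\Lambda$ large, and then $\eta$ small. As $G$ and $S$
are firm, \eqref{eq:error} shows that $G+E_j'$ and $S+E_j'$ are firm
for all $j$ and~$J$. Every wrench used therefore lies in the cone of
its joint.
\end{proof}

\begin{theorem}\label{thm:chimney}
If $\mu>h/\sqrt{1+w^2}$, then $D_\mu(n)=\Theta(n)$.
\end{theorem}

\begin{proof}
Fix $H$ and $\eta$ as in Lemma~\ref{lem:lean}. A $J$-chimney has
$n_0J+O(1)$ blocks and an overhang of at least
$\xi_J-3=(1-\theta)\eta J_0-3$. As $J\to\infty$ we have
$\theta\to\frac13$. Using the largest chimney with at most $n$ blocks,
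we get $D_\mu(n)\geqslant\bigl(\frac{\eta}{3n_0}-o(1)\bigr)n$. We
already know that $D_\mu(n)\leqslant2n$.
\end{proof}

The construction used only two facts about the diagonal. It is a chord
of length~$\ell$ through the center of the face, where
$w\leqslant\ell\leqslant\sqrt2$, and the face lies in the square that
has this chord as a midline. Both also hold, with $1$ in place
of~$\ell$, for the central chord parallel to the long edges. We may
therefore do without skintling, at a small price.

\begin{corollary}\label{cor:orthogonal}
If $\mu>h$, then linear overhang can be achieved with the edges of all
blocks parallel to the coordinate axes.
\end{corollary}

\section{General stacks}\label{sec:general}

Could some other arrangement, perhaps of tilted blocks touching at
their corners, manage with less friction? We show that it could not.
Throughout this section $0\leqslant\mu<\mu_c$, and
$\varepsilon=(h-\mu\ell)/4>0$. The starting point is that every contact
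force now pushes toward the center of the block on which it acts.

\begin{lemma}\label{lem:inward}
If an admissible force $f$ acts at $q$ on a block with center~$c$, then
$f\cdot(c-q)\geqslant\varepsilon|f|$.
\end{lemma}

\begin{proof}
Write $f=N\nu+T$ and $c-q=\alpha\nu+v$, where $v\perp\nu$. The block
contains the ball of radius $h/2$ about~$c$ and lies on one side of the
separating plane, so $\alpha\geqslant h/2$. As
$|c-q|^2\leqslant(\ell^2+h^2)/4$, we get $|v|\leqslant\ell/2$. Thus
$f\cdot(c-q)\geqslant N(h-\mu\ell)/2$, while $|f|\leqslant2N$.
\end{proof}

Fix a collection of balancing forces for a stack whose blocks have
centers $c_1,\ldots,c_n$. Let
$$F_i=\sum|f|,\qquad \sigma_i=\sum f\,(c_i-q)^{\mathsf T},$$
where the sums are over the contact forces $f$ on block~$i$, and $q$ is
the point at which $f$ acts. The matrix $\sigma_i$ is the usual stress
of a grain in granular mechanics~\cite{CMN81}, with compression counted
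as positive. It is symmetric, because the moments about~$c_i$ cancel.
We have $|\sigma_i|\leqslant F_i$, and Lemma~\ref{lem:inward} gives
$\tr\sigma_i\geqslant\varepsilon F_i$.

The contact forces on each block sum to~$e_z$, and those between blocks
come in opposite pairs. Hence, for any vector field~$u$,
\begin{equation}\label{eq:work}
\sum_{i=1}^n\;\sum_{f\text{ on }i}f\cdot\bigl(u(c_i)-u(q)\bigr)
\;=\;\sum_{i=1}^n u_z(c_i)-\sum_{\text{table}}f\cdot u(q),
\end{equation}
where $u_z$ is the vertical component of~$u$ and the last sum is over
the forces exerted by the table.

\begin{lemma}\label{lem:total}
A connected balanced stack of $n$ blocks with positive overhang lies,
after a translation in the $y$-direction, in the cube $[-2n,2n]^3$. Its
balancing forces satisfy
$$\sum_{\rm table}|f|\leqslant5n\qquad\text{and}\qquad
\sum_{i=1}^nF_i\leqslant\frac{20n^2}{\varepsilon}\;.$$
\end{lemma}

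\begin{proof}
The forces exerted by the table sum to $ne_z$. Nonzero forces from the
side of the table have positive $x$-components, so the stack must touch
the top of the table or its edge. It also has a point with $x>0$, and
its diameter is less than~$2n$. This proves the first claim.

Every outer normal of the table makes an angle of at most $45^\circ$
with $e=(1,0,1)/\sqrt2$. Each force exerted by the table thus satisfies
$f\cdot e\geqslant(1-\mu)N/\sqrt2$. Summing, and using
$\mu<1/\sqrt2$, we get
$\sum_{\rm table}|f|\leqslant n\sqrt{1+\mu^2}/(1-\mu)\leqslant5n$.

Finally, apply \eqref{eq:work} to the dilation $u(q)=q$. The left side
is at least $\varepsilon\sum_iF_i$, and the right side is at most
$2n^2+5n\cdot2\sqrt3\,n\leqslant20n^2$.
\end{proof}

When a connected stack is shrunk by a factor of~$n$, it lies close to a
curve of bounded length. The next lemma says that stress on such a
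curve can act only along the tangent. This fact is standard in
geometric measure theory, but we include the short argument. We write
$A:B=\sum_{j,k}A_{jk}B_{jk}$.

\begin{lemma}\label{lem:wire}
Let $\Gamma$ be the image of a Lipschitz map $[0,1]\to\R^3$. Let
$\sigma$ be a finite measure on~$\Gamma$ whose values are symmetric
matrices, with $\tr\sigma\geqslant0$. Suppose that for some
constant~$C$,
$$\Bigl|\int\nabla u:d\sigma\Bigr|\leqslant C\sup|u|$$
for all smooth, compactly supported vector fields~$u$. Then $\sigma$ is
positive semidefinite.
\end{lemma}

\begin{proof}
By smoothing, the inequality also holds for compactly supported $C^1$
fields. Write $d\sigma=A\,d|\sigma|$. We claim that if $\phi$ is a
$C^1$ function on~$\R^3$, and $Z\subset\R$ is a compact set of measure
zero, then
\begin{equation}\label{eq:null}
A\nabla\phi=0\qquad|\sigma|\text{-almost everywhere on }\phi^{-1}(Z).
\end{equation}
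To see this, let
$g_k(t)=\int_{-\infty}^t\max\{0,1-k\operatorname{dist}(t',Z)\}\,dt'$.
As $k\to\infty$, the functions $g_k$ tend to zero uniformly, and their
derivatives tend boundedly to the indicator function of~$Z$. Apply the
inequality to $u=g_k(\phi)\,v$, where $v$ is a smooth, compactly
supported field. In the limit we get
$\int_{\phi^{-1}(Z)}v\cdot A\nabla\phi\;d|\sigma|=0$. As $v$ is
arbitrary, \eqref{eq:null} follows.

The image of a Lipschitz curve is covered by countably many embedded
$C^1$ curves and a Borel set~$E$ of one-dimensional Hausdorff measure
zero~\cite[3.2.29]{F69}. A compact subset of~$E$ projects to a compact
null set on each coordinate axis. Applying \eqref{eq:null} to the three
coordinate functions, we see that $A=0$ almost everywhere on this
subset, and hence, by inner regularity, on~$E$.

An embedded $C^1$ curve is locally the common zero set of two $C^1$
functions with independent gradients. By \eqref{eq:null} with
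$Z=\{0\}$, the matrix $A$ has rank at most one almost everywhere on the
curve. A symmetric matrix with rank at most one and nonnegative trace
is positive semidefinite.
\end{proof}

\begin{theorem}\label{thm:upper}
If $\mu<h/\sqrt{1+w^2}$, then $D_\mu(n)=o(n)$.
\end{theorem}

\begin{proof}
Suppose not. Then for some $\delta>0$ there are arbitrarily large
balanced stacks with $n$ blocks and overhang at least $\delta n$. We
may take them to be connected, by keeping only a component that
achieves the overhang; such a component still has at least $\delta n/2$
blocks. Position the stacks as in Lemma~\ref{lem:total}.

Centers of touching blocks are less than $2$ apart. A walk around a
spanning tree therefore gives a path of length less than $4n$ through
all the centers. So the points $c_i/n$ lie on a $4$-Lipschitz curve
$\gamma_n\colon[0,1]\to[-2,2]^3$. Writing $[q]$ for a unit point mass
at~$q$, define
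$$\sigma^{(n)}=\frac1{n^2}\sum_i\sigma_i\,[c_i/n],\qquad
\pi^{(n)}=\frac1n\sum_i[c_i/n],\qquad
\tau^{(n)}=\frac1n\sum_{\rm table}f\,[q/n].$$
By Lemma~\ref{lem:total}, these measures have bounded total variation.
Along a subsequence they converge weakly to measures $\sigma$, $\pi$,
and~$\tau$, and $\gamma_n$ converges uniformly to a Lipschitz curve.
The measure $\sigma$ is symmetric, has nonnegative trace, and is
supported on this curve. The measure $\tau$ is supported in
$x\leqslant0$.

Let $u$ be a smooth vector field. Apply \eqref{eq:work} to the field
$q\mapsto u(q/n)$, and divide by~$n$. By Taylor's formula, the left
side becomes $\int\nabla u:d\sigma^{(n)}$, up to an error of
$O(n^{-3}\sum_iF_i)=O(1/n)$. In the limit,
\begin{equation}\label{eq:limit}
\int\nabla u:d\sigma\;=\;\int u_z\,d\pi-\int u\cdot d\tau .
\end{equation}
Lemma~\ref{lem:wire} now shows that $\sigma$ is positive semidefinite.

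We finish by letting the overhanging part droop. Let $g$ be a smooth
convex function that vanishes for $x\leqslant0$ and is positive for
$x>0$, and take
$$u(x,y,z)=\bigl((z+2)\,g'(x),\;0,\;-g(x)\bigr).$$
This field vanishes on the support of~$\tau$. The symmetric part of
$\nabla u$ has only one nonzero entry, the diagonal entry
$(z+2)g''(x)$, which is nonnegative on $[-2,2]^3$. The left side
of~\eqref{eq:limit} is thus nonnegative, so $\int g\,d\pi\leqslant0$.
Hence $\pi\{x>0\}=0$.

On the other hand, each stack contains a chain of touching blocks that
leads from the table to $x=\delta n$. At least $\delta n/4-O(1)$ of
their centers have $x\geqslant\delta n/2$. It follows that
$\pi\{x\geqslant\delta/2\}\geqslant\delta/4$, a contradiction.
\end{proof}

\section{Open problems}\label{sec:open}

What happens when $\mu=\mu_c$? The surplus in Lemma~\ref{lem:states}
disappears, but so does the bound on the forces in
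Lemma~\ref{lem:total}. We expect the overhang to be sublinear.

Our proof of Theorem~\ref{thm:upper} uses compactness and gives no
rate. Is there, for each $\mu<\mu_c$, an exponent $\alpha<1$ such that
$D_\mu(n)=O(n^\alpha)$? Above the threshold we made no attempt to
optimize the constants. Does $D_\mu(n)/n$ converge, and how does it
behave as $\mu$ decreases to~$\mu_c$?

For stacks whose edges are all parallel to the axes,
Theorem~\ref{thm:upper} and Corollary~\ref{cor:orthogonal} place the
critical coefficient between $h/\sqrt{1+w^2}$ and~$h$. These are close
for slender blocks, but for cubes they are $1/\sqrt2$ and~$1$. One may
also ask for the critical coefficient of convex bodies other than
boxes.

Finally, beams and chimneys need support until they are complete, and
the forces we use to balance them are of order~$n^2$. Is linear
overhang still possible if the stack must be balanced after each block
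is added? How far can one reach if there is a limit on the force that a
block can bear?

\begin{thebibliography}{99}

\bibitem{A16}
H.~Alarc\'on, T.~Salez, C.~Poulard, J.-F.~Bloch, \'E.~Rapha\"el,
K.~Dalnoki-Veress, and F.~Restagno, Self-amplification of solid
friction in interleaved assemblies, \emph{Phys. Rev. Lett.}
\textbf{116} (2016) 015502.

\bibitem{CMN81}
J.~Christoffersen, M.~M.~Mehrabadi, and S.~Nemat-Nasser, A
micromechanical description of granular material behavior,
\emph{J. Appl. Mech.} \textbf{48} (1981) 339--344.

\bibitem{C23}
J.~G.~Coffin, Problem 3009, \emph{Amer. Math. Monthly} \textbf{30}
(1923) 76.

\bibitem{F69}
H.~Federer, \emph{Geometric Measure Theory}, Springer, 1969.

\bibitem{GS26}
S.~Gmeiner and A.~S.~Schulz, Block stacking, airplane refueling, and
robust appointment scheduling, arXiv:2602.11366 (2026).

\bibitem{H05}
J.~F.~Hall, Fun with stacking blocks, \emph{Amer. J. Phys.}
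\textbf{73} (2005) 1107--1116.

\bibitem{H66}
J.~Heyman, The stone skeleton, \emph{Internat. J. Solids Structures}
\textbf{2} (1966) 249--279.

\bibitem{JM26}
Y.~Jung and L.~Mahadevan, Emergent cohesion via self-caging in
maximally entangled rod packings, arXiv:2606.03952 (2026).

\bibitem{MLS94}
R.~M.~Murray, Z.~Li, and S.~S.~Sastry, \emph{A Mathematical
Introduction to Robotic Manipulation}, CRC Press, 1994.

\bibitem{PPTWZ09}
M.~Paterson, Y.~Peres, M.~Thorup, P.~Winkler, and U.~Zwick, Maximum
overhang, \emph{Amer. Math. Monthly} \textbf{116} (2009) 763--787.

\bibitem{PZ09}
M.~Paterson and U.~Zwick, Overhang, \emph{Amer. Math. Monthly}
\textbf{116} (2009) 19--44.

\bibitem{SS94}
J.~Snoeyink and J.~Stolfi, Objects that cannot be taken apart with two
hands, \emph{Discrete Comput. Geom.} \textbf{12} (1994) 367--384.

\bibitem{ZZC26}
A.~Zha, Q.~Zhuang, and Q.~Chang, Exact spinal optima and numerical
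bounds for the single-root maximum overhang problem, arXiv:2611.37113
(2026).

\end{thebibliography}

\end{document}
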